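\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\pf{\noindent{\it Proof. }}
\def\qed{\hfill$\blacksquare$\medskip}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\C{{\bf C}}
\def\R{{\mathcal R}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\K{{\mathcal K}}
\def\W{{\mathcal W}}
\def\HH{{\mathcal H}}
\def\fl{{\mathfrak l}}
\def\St{{\rm St}}
\def\Gr{{\rm Gr}}
\def\CF{{\rm CF}}
\def\Hom{{\rm Hom}}
\def\tr{{\rm Tr}}
\def\one{{\bf 1}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{Hopf Algebras are Semisimple in a Positive Proportion of Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic 0. We prove that the integers $n$ for which every Hopf algebra of dimension $n$ over $k$ is semisimple have positive lower density. Among the integers with no prime factor up to $M$, their proportion tends to 1 as $M$ grows. For almost all square-free $n$ prime to 6, every Hopf algebra of dimension $n$, or its dual, has a non-trivial central group-like element. We also show that the number of $n\le x$ for which $k[\Z_n]$ is the only Hopf algebra of dimension $n$ is asymptotic to $e^{-\gamma}x/\log\log\log x$.
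\end{abstract}

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic 0. A Hopf algebra over $k$ of prime dimension $p$ is a group algebra \cite{Zhu}, and one of dimension $p^2$ is a group algebra or a Taft algebra \cite{Mas,Ng02}. For distinct primes $p$ and $q$, Zhen, Liu and Yu \cite{ZLY} recently proved that every Hopf algebra of dimension $pq$ is semisimple, completing the work of \cite{EG04,Ng05,Ng08}. Andruskiewitsch \cite[Question 6.5]{And} asked whether the same holds in every square-free dimension. The answer is positive for quasitriangular Hopf algebras \cite{BYZ}. Without such a hypothesis, the dimensions treated in the literature have a bounded number of prime factors, so they form a set of density zero.

In this paper we answer the question for a set of dimensions of positive density. Among the integers $n$ with no prime factor up to $M$, all but a proportion $O((\log M)^{-1/25})$ have the property that every Hopf algebra of dimension $n$ is semisimple (Theorem \ref{main}). If small primes other than 2 and 3 are allowed, then for most square-free $n$ every Hopf algebra of dimension $n$ is built by central extensions from one whose dimension involves only the small primes (Theorem \ref{reduction}). As an application, Zhu's theorem extends to almost all $n$ for which there is only one group of order $n$ (Theorem \ref{cyclic}). We do not settle Andruskiewitsch's question for every square-free $n$.

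The proof is modelled on Brauer's theory of groups whose order contains a prime to the first power \cite{Br}, and on the use of Sylow congruences to show that simple groups are scarce \cite{Do}. Since we have no Sylow subgroups, we work with the modular group action \cite{LM} on the Grothendieck ring of the Drinfeld double. The rotation operators we use come from the theory of Frobenius--Schur indicators \cite{KSZ,KMN}. Section \ref{s3} adapts the semisimple congruence and Galois theory of \cite{CG,SZ,NS,DLN}; for the non-semisimple setting see \cite{CW,GR,CKWZ}. The two integrality statements of section \ref{s4} are analogues of Osima's theorem \cite{Os} and of Brauer's block orthogonality.

Section \ref{s2} fixes notation and relates $H$ to its double. Sections \ref{s3} and \ref{s4} construct the modular group action and establish its arithmetic properties. Section \ref{s5} describes the principal block at a prime dividing the dimension once. Section \ref{s6} derives a numerical criterion for the existence of a central group-like element. In section \ref{s7} we show that the criterion almost always applies and prove the main theorems.

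\section{Notation and Preliminaries}\label{s2}
A finite-dimensional Hopf algebra is defined over a finitely generated field, so we may take $k=\C$. Throughout, $H$ is a Hopf algebra of dimension $n$ prime to 6, with antipode $S$ and left integral $\Lambda$. The distinguished group-like elements $g\in H$ and $\alpha\in H^*$ satisfy $\Lambda h=\alpha(h)\Lambda$ and
$S^4(h)=g(\alpha\rightharpoonup h\leftharpoonup\alpha^{-1})g^{-1}$. We use standard facts from \cite{Rad} freely, in particular the Nichols--Zoeller theorem.

We write $\Gr$ for the Grothendieck ring, $K_0$ for the group of projective classes, and $P_L$ for the projective cover of a simple module $L$. A projective class and its image in $\Gr$ are denoted by the same symbol. By the Perron--Frobenius theorem, $|\chi(V)|\le\dim V$ for every character $\chi$ of $\Gr$ and every module $V$.

For a prime $p$, subscripts $p$ and $p'$ denote the $p$-part and the prime-to-$p$ part of an integer or of an element of finite order. A root of unity is {\em $p$-singular} if its $p$-part is not 1. Fix a finitely generated field $K\subset\C$ over which $H$ and all simple modules of $H$, $H^*$ and the double $D=D(H)$ are defined. Then $K\cap\Q^{\rm ab}$ is a number field.

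\begin{lem}\label{root}
For each prime $p$ there is a constant $c$ with the following property. If $\rho$ is an operator on a finite-dimensional $K$-space $V$ and all eigenvalues of $\rho^{p^j}$ are $p$-singular roots of unity, then $p^{j-c}$ divides $\dim V$.
\end{lem}
\pf Every eigenvalue of $\rho$ has order divisible by $p^{j+1}$. Hence every irreducible factor of the characteristic polynomial has degree divisible by $[K(\zeta_{p^{j+1}}):K]$. \qed

\begin{lem}\label{odd}
$S^{2n}=id_H$.
\end{lem}
\pf The automorphism $\phi=S^{2n}$ satisfies $\phi^2=id$ and $\phi(\Lambda)=\Lambda$. Let $f=\tr(\phi)$ and $i=2^j$. The invariants of $H^{\otimes i}$ are the elements $\sum\Lambda_{(1)}\otimes\Lambda_{(2)}w$ with $w\in H^{\otimes(i-1)}$, so $\phi^{\otimes i}$ has trace $f^{i-1}$ on them. They are stable under $\rho(x\otimes w)=w\otimes S^{-2}(x)$, and $(\rho^n)^i=\phi^{\otimes i}$. Lemma \ref{root}, applied to the $(-1)$-eigenspace, gives $n^{i-1}\equiv f^{i-1}\pmod{2^{j-c}}$. As $n$ and $f$ are odd, $n\equiv f\pmod{2^{j-c}}$ for all $j$. Thus $f=n$. \qed

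In $D=H^{*\rm cop}\otimes H$ we have $hf=\sum(h_{(1)}\rightharpoonup f\leftharpoonup S^{-1}h_{(3)})h_{(2)}$, the $R$-matrix is $R=\sum h_i\otimes h^i$, and the Drinfeld element is $u=\sum S(h^i)h_i$. Put
$$a=g^{(n+1)/2},\qquad \beta=\alpha^{(n+1)/2},\qquad G=\beta a.$$
By Lemma \ref{odd} and \cite[Theorem 3]{KR}, $S^2$ is conjugation by $G$, and $D$ is a ribbon Hopf algebra with twist $\theta=Gu^{-1}$. The eigenvalues of $\theta$ are roots of unity \cite{EG02}. Let $N$ be the least common multiple of their orders. The algebra $D$ is symmetric, so its Cartan matrix is symmetric and $P_L^*\cong P_{L^*}$.

Let $\CF\subset D^*$ be the algebra of trace functions. It contains $\R=\Gr(D)\otimes\C$ as the span of the characters. Since $D$ is factorizable, the Drinfeld map
$$\Phi(f)=(id\otimes f(G\,\cdot))(R_{21}R)$$
is an algebra isomorphism from $\CF$ onto the center of $D$ \cite{Sch}.

\begin{lem}\label{idem}
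Every idempotent of $\CF$ lies in $\R$.
\end{lem}
\pf Let $J$ be the space of trace functions vanishing on all idempotents of $D$. Then $\CF=\R\oplus J$. If $p\in D$ is idempotent, then $\Delta(p)$ is conjugate to a sum of tensor products of idempotents, so $J$ is an ideal. The trace of multiplication by $f$ on $D^*$ is $f(x)$, where $x\in D$ is the regular character of $D^*$. Since $x/n^2$ is idempotent, this trace vanishes on $J$. Hence $J$ is nilpotent. \qed

Thus the blocks $B$ of $D$ correspond bijectively to the primitive idempotents $e_B$ of $\R$, and to the characters $\chi_B$ of $\R$. Here $\chi_B(y)$ is the eigenvalue of $\Phi(y)$ on $B$. Write $\theta_B$ for the eigenvalue of $\theta$ on $B$.

Let $\HH\subset\R$ be the ideal spanned by the projective classes. It carries the non-degenerate symmetric form $(P,y)=\dim\Hom_D(P,y)$. Different blocks are orthogonal, and $(Yx,y)=(x,Y^*y)$.

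Call $B$ {\em regular} if $\chi_B(\HH)\ne0$. For $P$ projective, the action of $\Phi(P)$ on $L$ factors through the projective module $L\otimes P\otimes P^*$. So a regular block consists of a single simple projective module $X$, and we identify the block with $X$. The element $\sum_L\chi_X(L^*)P_L=\sum_L\chi_X(P_L^*)L$ is a non-zero eigenvector for multiplication with character $\chi_X$. Therefore
\begin{equation}\label{codeg}
\sum_L\chi_X(L^*)P_L=f_Xe_X,\qquad (e_{X^*},y)=\chi_X(y)/f_X ,
\end{equation}
where $f_X=\sum_L\chi_X(L^*)\chi_X(P_L)$. This is a non-zero algebraic integer with $|f_X|\le n^2$.

The character $\dim$ is regular, and we denote its module by $\St$. Then $[D]=n^2e_\St$. Put $\vartheta_B=\theta_B/\theta_\St$. A block, and any module in it, is called {\em $p$-singular} if $\vartheta_B$ is.

Finally, let $\eta=\beta^{-1}$. For $P\in K_0(H)$ put $\tau(P)=\dim\Hom_H(\C_\eta,P)$. Write ${}^*V$ for the dual formed with $S^{-1}$, and $I(Q)=D\otimes_HQ$.

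\begin{lem}\label{boundary}
\begin{enumerate}
\item[\rm(i)] $\tau(PV)=\tau(VP)$ and $\tau({}^*P)=\tau(P)$. The classes $L\in\Gr(H)$ and $\eta\,{}^*P_L\in K_0(H)$ are dual bases for the pairing $\tau(PV)$.
\item[\rm(ii)] $I(Q)|_H=\sum_LL\,Q\,{}^*P_L$ in $\Gr(H)$.
\item[\rm(iii)] If $\chi_B$ factors through restriction to $H$, then $\vartheta_B=1$.
\item[\rm(iv)] Let $Z$ be a $D$-module in the block $B$ and $V$ an $H$-module, both defined over $K$. Then $\Hom_H(\C_\eta,Z\otimes V^{\otimes i})$ carries an operator, defined over $K$, whose $i$th power has the single eigenvalue $\vartheta_B$.
\end{enumerate}
\end{lem}
\pf If $H$ acts on $\sum v\otimes w$ through $\eta$, then
\begin{equation}\label{move}
\sum v\otimes hw=\sum\eta(h_{(2)})S(h_{(1)})v\otimes w .
\end{equation}
Also $S^2(a^{-1}ha)=\sum\eta(h_{(1)})h_{(2)}\beta(h_{(3)})$. These two identities show that $v\otimes w\mapsto w\otimes a^{-1}v$ is a bijection
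\begin{equation}\label{shift}
\Hom_H(\C_\eta,V\otimes W)\longrightarrow\Hom_H(\C_\eta,W\otimes V).
\end{equation}

(i) The first equality follows from (\ref{shift}). The projective cover of $\C_\alpha$ has trivial socle, so that of $\C_\beta$ has socle $\C_\eta$. This gives the second equality. Finally, $\tau(\eta\,{}^*P_LL')=\dim\Hom_H(P_L,L')$.

(ii) We have $I(Q)=H^*\otimes Q$, and the simple bimodule $L\otimes M^*$ occurs $[P_L:M]$ times in $H^*$. Now use the commutation rule of $D$.

(iii) The module $I(\C_\eta)$ is free over $H^*$ on a generator $v_0$. Since $uv_0=\beta v_0$, the twist acts on it as the scalar $\eta(a)$. From $R_{21}R=\sum h^jh_i\otimes h_jh^i$ we get $\Phi(Y)v_0=\phi_Yv_0$, where $\phi_Y\in H^*$ is $h\mapsto\tr_Y(ha)$. The map $V\mapsto\phi_V$ embeds the ring $\Gr(H)\otimes\C$ in $H^*$. So every $B$ as in (iii), including $\St$, meets $I(\C_\eta)$ and has $\theta_B=\eta(a)$.

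(iv) Move the first factor $V$ past $Z$ by the inverse braiding, and then apply (\ref{shift}). The $i$th power of this operator is $\sum h^j\otimes a^{-1}S(h_j)$ acting on $Z\otimes V^{\otimes i}$. By (\ref{move}), it acts as $\eta(a)^{-1}\beta u^{-1}a=\theta/\theta_\St$ on $Z$. \qed

Take $V=H$ and $i=p^j$ in (iv). The space then has dimension $n^{i-1}\dim Z$, so by Lemma \ref{root} no block is $p$-singular when $p\nmid n$. Hence every prime factor of $N$ divides $n$. In particular, $N$ is prime to 6.

\section{The modular group and the Grothendieck ring}\label{s3}
Let $O\cup O'$ be the positive Hopf link, whose complement is a thickened torus. For coprime integers $i,j$, add the simple closed curve of class $i[O]+j[O']$, framed by the torus and colored by a $D$-module $Y$. Cut $O'$ open and evaluate $O$ by $f\in\CF$. The universal invariant \cite{He,Ha} of this tangle is a central element, which we write as $\Phi(Y_{i,j}f)$. This defines an operator $Y_{i,j}$ on $\CF$. We have
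$$Y_{1,0}f=Yf,\qquad Y_{0,1}f=f(\Phi(Y)\,\cdot),\qquad Y_{-i,-j}=(Y^*)_{i,j}.$$

Put $T_1f=f(\theta\,\cdot)$ and $T_2f=\Phi^{-1}(\theta\Phi(f))$. The curve can be regarded as part of a satellite of either $O$ or $O'$. Inserting a full twist in the satellite gives
\begin{equation}\label{equiv}
T_1Y_{i,j}T_1^{-1}=Y_{i,i+j},\qquad T_2Y_{i,j}T_2^{-1}=Y_{i-j,j}.
\end{equation}
So $Y_{i,j}$ is conjugate to $Y_{1,0}$, and $Y\mapsto Y_{i,j}$ extends to an algebra map on $\R$.

For $i>0$ and a module $M$, let $\rho$ be the framed braid on $Y^{\otimes i}\otimes M$ that turns the $i$ strands one step around $M$. Then
\begin{equation}\label{rot}
\rho^i=\theta_{Y^{\otimes i}\otimes M}(id\otimes\theta_M^{-1}),\qquad Y_{i,j}[M]=\sum_\zeta\zeta^j[M_\zeta],
\end{equation}
where the $M_\zeta$ are the generalized eigenspaces of $\rho$. Thus $Y_{i,j}$ preserves $\R$. From now on we regard it as a matrix in the basis of simple modules. Formula (\ref{rot}) has three consequences for $i>0$.
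\begin{enumerate}
\item[(a)] If $\sigma\in{\rm Aut}(\C)$ raises the $iN$th roots of unity to the power $\kappa$, then $\sigma(Y_{i,j})=(\sigma Y)_{i,\kappa j}$.
\item[(b)] Fix a multiple $N'>2$ of $N$ with $K\cap\Q^{\rm ab}\subset\Q(\zeta_{N'})$. For $Y\in\Gr(D)$ the entries of $Y_{i,j}$ lie in $\Q(\zeta_{N'})$, because $\rho$ is defined over $K$.
\item[(c)] Let $\mathfrak p$ lie over a prime $p$, and let $Y\in\R$ be $\mathfrak p$-integral. The $p$th power of each entry of $Y_{pi,j}$ is congruent modulo $\mathfrak p$ to the corresponding entry of $(Y^p)_{i,j}$.
\end{enumerate}
For a module $Y$, (c) holds because $\rho^p$ is the braid attached to $Y^{\otimes p}$. The general case follows since $p$th powers are additive modulo $\mathfrak p$.

Let $\A$ be the algebra generated by the matrices $e_x$, for $e\in\R$ idempotent and $x\in\Z^2$ primitive. It contains
$$T=\sum_B\theta_B(e_B)_{0,1},\qquad \check T=\sum_B\theta_B(e_B)_{1,0}.$$
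These are the restrictions to $\R$ of $T_1$ and of the semisimple part of $T_2$. In $\Gamma=SL_2(\Z/N)$ put
$$t=\begin{pmatrix}1&0\\1&1\end{pmatrix},\quad \check t=\begin{pmatrix}1&-1\\0&1\end{pmatrix},\quad s=t\check tt=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad h_\kappa=\begin{pmatrix}\kappa&0\\0&\kappa^{-1}\end{pmatrix}.$$
Write $\Gamma=\Gamma_p\times\Gamma_{p'}$ according to $N=N_pN_{p'}$. For elements of $\Gamma$, the subscripts $p$ and $p'$ denote the components in this decomposition.

\begin{prop}\label{cong}
The matrix $e_x$ depends only on $x$ modulo $N$. There is a representation $\Gamma\to\A^\times$ such that $\gamma e_x\gamma^{-1}=e_{\gamma x}$. Moreover $T=zt$ and $\check T=z\check t$ for a central element $z$ of $\A$.
\end{prop}
\pf Let $i>0$, and let $j\equiv j'\pmod{N'}$ both be prime to $i$. There is $\kappa\equiv1\pmod{N'}$, prime to $i$, with $\kappa j\equiv j'\pmod{iN}$. So $Y_{i,j}=Y_{i,j'}$ by (a) and (b). By duality this also holds for $i<0$.

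Next fix $j\ne0$. Since $T_2^{N'}$ is unipotent, (\ref{equiv}) shows that $e_{i,j}$ is a polynomial $F(i)$ on each class of $i$ modulo $N'j$. Fix $i>0$ in the class. Take large primes $p\equiv1\pmod{N'j}$ that split in a number field containing the coefficients of $F$. By (c), $F(0)\equiv F(pi)\equiv F(i)$ modulo a prime over $p$. Hence $F(i)=F(0)$, and $F$ is constant.

It follows that the unipotent part of $T_2$ can be omitted from (\ref{equiv}) when $Y=e$ and we restrict to $\R$. Thus conjugation by $T$ and $\check T$ defines an action $e_x\mapsto e_{\gamma x}$ of $SL_2(\Z)$ on $\A$. If $x=(i,j)\equiv(0,1)\pmod{N'}$, then $e_x=e_{i,1}=e_{0,1}$ by the two steps above. By transitivity, the principal congruence subgroup of level $N'$ acts trivially. So does $t^N$. By Wohlfahrt's theorem \cite{Wo}, the action factors through $\Gamma$.

The kernel of the action of $\langle T,\check T\rangle$ on $\A$ is central. Since $N$ is prime to 6, $\Gamma$ is perfect and has trivial Schur multiplier \cite{Be}. So the action lifts to a homomorphism $\Gamma\to\langle T,\check T\rangle$. The two central factors agree because $s$ conjugates $\check T$ to $T$ and $\check t$ to $t$. \qed

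Let $\W=\A\,\St\subset\HH$. It contains $[D]$, and hence every regular $X$. An operator commuting with $\A$ preserves the line $\C\,\St$, so it is a scalar on $\W$. For $\sigma\in{\rm Aut}(\C)$, let $\kappa$ denote its exponent on the $N$th roots of unity, and define $\sigma X$ by $e_{\sigma X}=\sigma(e_X)$.

\begin{prop}\label{galois}
On $\W$ the following hold.
\begin{enumerate}
\item[\rm(i)] $t$ acts on the block $B$ by $\vartheta_B$. The operators $t$, $\check t$, $s$ and $s_p$ are symmetric.
\item[\rm(ii)] $\sigma(\gamma)=\delta\gamma\delta^{-1}$, where $\delta={\rm diag}(1,\kappa)$. In particular $\sigma(s)=sh_\kappa$.
\item[\rm(iii)] $h_\kappa X=\sigma X$ for every regular $X$.
\item[\rm(iv)] For regular $X$ there is a real number $b_X$ with $b_X^2=f_X$, $\sigma(b_X)=b_{\sigma X}$ and
$$sX=b_Xe_{X^*},\qquad se_X=X/b_X,\qquad (X,sy)=\chi_X(y)/b_X .$$
\end{enumerate}
\end{prop}
\pf By (a), $\sigma(e_x)=(\sigma e)_{\delta x}$. So the two sides of (ii) are representations of $\Gamma$ inducing the same automorphisms of $\A$. They differ by a character of $\Gamma$, which is trivial. This proves (ii).

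The projection $e_{0,1}$ is rational, so $e_{0,1}=(\sigma e)_{0,\kappa}$. Hence $h_\kappa X$ is a multiple of $\sigma X$. In particular $h_2$ preserves $\C\,\St$. Since $h_2^{-1}th_2=t^4$ and $3\nmid N$, we get $t\,\St=\St$. So $z=\theta_\St$ on $\W$. The operator $T$ is symmetric, and so is $\check T$ because $\theta_{B^*}=\theta_B$. This proves (i), and shows that the adjoint of $h_\kappa$ is $h_\kappa^{-1}$.

Since $s$ takes $(1,0)$ to $(0,1)$ and $(0,1)$ to $(-1,0)$, we have $sX=b_Xe_{X^*}$ for some $b_X$, and $se_X\in\C X$. Duality and $s^2$ induce the same automorphism of $\A$, so they agree on $\W$ up to a sign $\varepsilon$. By symmetry of $s$ and (\ref{codeg}), $b_X^2=\varepsilon f_X$. But $b_\St\in\Q(\zeta_N)$ and $N$ is odd, so $\varepsilon=1$ and $b_\St=\pm n$. The three formulas in (iv) follow.

The vector $s\,\St=\pm[D]/n$ is rational. So (ii) gives $h_\kappa\St=\St$, and then $h_\kappa[D]=[D]$. Now $h_\kappa X=\pm\sigma X$ by orthogonality, and the coefficients of $[D]$ are positive. This proves (iii). Applying $\sigma$ to $sX=b_Xe_{X^*}$ gives $\sigma(b_X)=b_{\sigma X}$. Complex conjugation takes $X$ to $X^*$, and $b_{X^*}=b_X$ because $s$ commutes with duality. So $b_X$ is real. \qed

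\section{Arithmetic properties of the action}\label{s4}
A vector of $\R$ is {\em $p$-integral} if its coordinates are integral at all primes over $p$. We write $\one$ for the trivial module.

\begin{prop}\label{integral}
The group $\Gamma_{p'}$ and the spectral projections of $\check T_{p'}$ preserve the $p$-integral vectors. If $p\nmid N$, then every idempotent of $\R$ is $p$-integral.
\end{prop}
\pf Let $e$ be an idempotent such that $e_{1,0}$ commutes with $\Gamma_p$. We claim that $e$ is $p$-integral. If it is not integral at $\mathfrak p$, choose $\pi\in\mathfrak p$ such that $y=\pi e$ is $\mathfrak p$-integral and non-zero modulo $\mathfrak p$. Then $y^p=\pi^{p-1}y\equiv0$. Choose $i>0$ with $pi\equiv1\pmod{N_{p'}}$, and let $j=N_{p'}$. Then $y_{pi,j}=y_{1,0}$, and (c) gives $y_{1,0}\equiv0$. Hence $y\equiv0$, a contradiction.

The claim applies to the spectral projections of $\check T_{p'}$, and to all idempotents if $p\nmid N$. So $\langle T_{p'},\check T_{p'}\rangle$ preserves the $p$-integral vectors. This group contains the image of the perfect group $\Gamma_{p'}$. \qed

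For regular $X$ put
$$\lambda_X=b_\St/b_X .$$
All conjugates of $\lambda_X$ are real and have absolute value at least 1.

\begin{lem}\label{dnumber}
Let $X$ be regular.
\begin{enumerate}
\item[\rm(i)] $\chi_X(h_\kappa\one)=b_X/b_{\sigma X}$.
\item[\rm(ii)] All conjugates of $b_X$ generate the same ideal, and its prime factors divide $N$.
\item[\rm(iii)] $n$ and $N$ have the same prime factors. If $n$ is square-free, then $N\mid n^2$.
\end{enumerate}
\end{lem}
\pf (i) We have $e_X\cdot(h_\kappa\one)=h_\kappa e_{\sigma X}=h_\kappa s^{-1}(\sigma X)/b_{\sigma X}=s^{-1}X/b_{\sigma X}$.

(ii) Fix $p$. If $\kappa\equiv1\pmod{N_p}$, then $b_X/b_{\sigma X}$ is $p$-integral by (i) and Proposition \ref{integral}. The same holds for $\sigma^{-1}$, so the ratio is a unit at $p$. If $\kappa\equiv1\pmod{N_{p'}}$, then $\sigma$ fixes the primes of $\Q(\zeta_N)$ over $p$. This proves the first assertion. If $p\nmid N$, then $e_X$ is $p$-integral and non-zero modulo each prime over $p$. The same is then true of $se_X=X/b_X$, so $b_X$ is a unit at $p$.

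(iii) The first assertion follows from $b_\St=\pm n$ and section \ref{s2}. Now let $n$ be square-free and $p\mid n$. Let $m_\zeta n^2$ be the total dimension of the blocks with $(\vartheta_B)_p=\zeta$. Since $s\,\St=\pm[D]/n$, the number $m_\zeta$ is the coefficient of $\St$ in the $\zeta$-eigencomponent of $\St$ under $\check t_p$. So $p^2m_\zeta\in\Z$ by Proposition \ref{integral}. Also $m_{\zeta^{\kappa^2}}=m_\zeta$ and $\sum m_\zeta=1$. If a root of order $p^a$ occurs, then $p^{a-1}(p-1)/2\le p^2$, and so $a\le2$. \qed

Fix a prime $\ell$ and an identification of $\overline\Q_\ell$ with $\C$, and let $\fl$ be the resulting prime over $\ell$. Let $\B$ be the set of blocks $B$ with $\chi_B\equiv\dim\pmod\fl$. Then $\epsilon_0=\sum_{B\in\B}e_B$ lies in $\Gr(D)\otimes\Z_\ell$.

\begin{lem}\label{smt}
Multiplication by $\epsilon_0$ commutes with $T_\ell$ and with $\Gamma_\ell$. The projection onto the blocks in $\B$ commutes with $\Gamma_\ell$.
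\end{lem}
\pf Choose a module $Y\equiv\epsilon_0\pmod\ell$ defined over $K$. Then $Y^i\to\epsilon_0$ $\ell$-adically as $i$ runs through the powers of $\ell$. On $\Hom_D(P_{L'},Y^{\otimes i}\otimes L)$ the operator $\rho^i$ of (\ref{rot}) has the single eigenvalue $\theta_{L'}/\theta_L$. If this is $\ell$-singular, Lemma \ref{root} shows that $L'$ does not occur in $\epsilon_0L$. So $(\epsilon_0)_{1,0}$ commutes with $T_\ell$. It also commutes with $\check T$, and hence with $\Gamma_\ell$. Conjugation by $s$ gives the last assertion. \qed

\section{The principal block at a prime divisor of the dimension}\label{s5}
From now on $n=m\ell$ is square-free. We extend $\lambda$ linearly to the span of the regular modules.

\begin{prop}\label{family}
There are distinct regular $X_1,\dots,X_e\in\B\setminus\{\St\}$, with $e\ge1$, and vectors $Z_j=\pm X_j$ with the following properties.
\begin{enumerate}
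\item[\rm(i)] The $\chi_{X_j}$ are the $\Q_\ell$-conjugates of a character whose values generate a totally ramified extension of $\Q_\ell$ of degree $e$.
\item[\rm(ii)] The vector $v=\St+\sum_jZ_j$ is fixed by $\Gamma_\ell$.
\item[\rm(iii)] If $\ell\nmid e$, then $\lambda(Z_1)$ is $\fl$-integral and $e\lambda(Z_1)\equiv-1\pmod\fl$.
\item[\rm(iv)] If $|\lambda(Z_1)|=1$, then $H$ has a non-trivial central group-like element.
\end{enumerate}
There is a second such family $Z'_j=\pm X'_j$, $1\le j\le e'$, with $H^*$ in place of $H$ in {\rm(iv)}. The two families are disjoint.
\end{prop}
\pf Let $A=\Gr(H)\otimes\Z_\ell$. Choose a module $V$, defined over $K$, that is congruent modulo $\ell$ to a primitive idempotent of dimension 1. Then $\epsilon=\lim V^{\ell^j}$ is also such an idempotent. By Lemmas \ref{root} and \ref{boundary}(iv),
\begin{equation}\label{vanish}
\tau(P\epsilon)=0\quad\mbox{for every $\ell$-singular projective $D$-module }P.
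\end{equation}
Suppose $\ell$ divided the dimension of every projective $H$-module. Then the central idempotent $[H]/n$ would lie in $A$ and equal $\epsilon$, so $\tau(P\epsilon)=\dim P/n\neq0$. This contradicts (\ref{vanish}), since $\ell\mid N$.

Let $E=\epsilon A\epsilon$, a local ring with residue field ${\bf F}_\ell$. By Lemma \ref{boundary}(i), its $\Z_\ell$-dual is $\epsilon(K_0(H)\otimes\Z_\ell)\epsilon$. The Cartan map from this bimodule to $E$ has a unit in its image, by the previous paragraph. So it is bijective, and $\tau$ is a symmetrizing form on $E$.

The functional $\dim$ is represented by $[H]$. Put $E'=E/\Z_\ell[H]$ and $J=\ker(\dim)\subset E$. Then $J$ is the dual bimodule of $E'$. Since $\dim[H]=m\ell$, it embeds in $E'$ with index $\ell$, and so it is the radical of $E'$. Choose $x\in(E'\otimes\Q)\setminus E'$ with $xJ\subset E'$. The only multipliers of the dual of $E'$ are the elements of $E'$, so $xJ$ contains a unit. Hence $J=\pi E'$ for a non-zero-divisor $\pi$, and $E'=\Z_\ell[\pi]$ is a totally ramified discrete valuation ring. Let $e$ be its degree.

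Let $\psi_0=\dim,\psi_1,\dots,\psi_e$ be the characters of $E$. Write $\tau=\sum\psi_j/f_j$, so that $f_0=n$. Restrictions of $D$-modules are central in $A$, so $\chi_j(Y)=\psi_j(\epsilon Y)$ is a character of $\R$, and its block lies in $\B$. Let $x_j\in K_0(H)\otimes\C$ correspond to the $j$th primitive idempotent of $E\otimes\C$. By Lemma \ref{boundary},
$$I(x_j\eta)|_H=\sum_LL\,x_j\,(\eta\,{}^*P_L).$$
This expression does not depend on the choice of dual bases. Choosing bases adapted to the idempotents $x_i$, we find
\begin{equation}\label{casimir}
\chi_i(I(x_j\eta))=\delta_{ij}f_j .
\end{equation}
So the $\chi_j$ are distinct and regular, say $\chi_j=\chi_{X_j}$. This proves (i).

By adjunction, the coefficient of $P_L$ in $I(x_j\eta)$ is $\tau({}^*x_jL)=\chi_j(L^*)/f_j$. Applying $\chi_j$ and comparing with (\ref{casimir}) gives $f_{X_j}=f_j^2$. We can therefore choose $Z_j=\pm X_j$ with $\lambda(Z_j)=n/f_j$. By (\ref{codeg}) and Proposition \ref{galois},
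$$(sv,y)=\pm\sum_{j=0}^e\chi_j(y)/f_j=\pm\tau(y\epsilon)\qquad(y\in\HH).$$
So $sv$ is fixed by $t_\ell$, by (\ref{vanish}). The vector $v$ is fixed by $t_\ell$, by Lemma \ref{boundary}(iii). This proves (ii).

If $\ell\nmid e$, then $E'$ is tamely ramified and its different is $\pi^{e-1}E'$. Since $\tau(J)\subset\Z_\ell$, the element $\ell/f_1$ is integral. Then (iii) follows from $n\tau(\epsilon)=1+\sum_{j\ge1}n/f_j$.

If $|\lambda(Z_1)|=1$, then $f_{X_1}=n^2$. So $|\chi_1(M)|=\dim M$ for all simple and all indecomposable projective modules $M$. The ratio $\chi_1(L)/\dim L$ is then constant on blocks and multiplicative on constituents of tensor products. Thus $\chi_1$ is the trace of a central group-like element $\alpha_0g_0\ne1$ of $D$, with $\alpha_0\in G(H^*)$ and $g_0\in G(H)$. Its trace on $I(Q)=H^*\otimes Q$ vanishes unless $\alpha_0=1$. By (\ref{casimir}), $\alpha_0=1$. This proves (iv).

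With the $R$-matrix $R_{21}^{-1}$, the algebra $D$ is also the double of $H^{*\rm cop}$. This change inverts the twist and preserves the numbers $f_X$, so the same argument gives the second family. By (\ref{casimir}), $\chi_{X'_j}$ is non-zero on some module induced from $H^*$. Such a module is free over $H$, so it is killed by $\chi_1,\dots,\chi_e$. Hence the families are disjoint. \qed

For $x,y$ in the span of the regular modules, put $U(x,y)=\ell\,(x,s_\ell y)$ and $c(x)=U(x,\St)$. Write $c_0=c(\St)$. For $j$ prime to $\ell$ we have, in $\Gamma_\ell$,
\begin{equation}\label{bruhat}
\check t_\ell^{\,j}=t_\ell^{-1/j}\,s_\ell\,(h_{1/j})_\ell\,t_\ell^{-1/j}.
\end{equation}

\begin{prop}\label{local}
Suppose that $e,e'\ge2\sqrt\ell$. Then every block in $\B$ is regular, and:
\begin{enumerate}
\item[\rm(i)] $e=e'$ divides $\ell-1$, $c_0=\ell-e$ and $c(Z_j)=c(Z'_j)=1$. Moreover $U(Z_i,Z_j)=U(Z_i',Z_j')=(\ell-1)/e$.
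\item[\rm(ii)] For $X\in\B$, $c(X)$ is a non-zero integer, $c(\sigma X)=c(X)$, and $\lambda_X\equiv-c(X)/e\pmod\fl$.
\item[\rm(iii)] Let $\B'$ consist of the members of $\B$ that are not $\ell$-singular and differ from $\St$, the $X_j$ and the $X'_j$. Then $e\mid c(X)$ for $X\in\B'$, and
$$\sum_{X\in\B'}(c(X)/e)^2=(\ell-1)/e-1 .$$
\end{enumerate}
\end{prop}
\pf Let $w=\ell s_\ell\St=\pm s_{\ell'}^{-1}[D]/m$. By Propositions \ref{galois} and \ref{integral}, $w$ has rational integer coordinates and is fixed by all $h_\kappa$. By Lemma \ref{smt} it is supported on $\B$. The diagonal subgroup of $\Gamma_\ell$ permutes the $Z_j$ transitively. Pairing $w$ with the two invariant vectors therefore gives
\begin{equation}\label{ec}
\ell-c_0=e\,c(Z_1)=e'c(Z_1').
\end{equation}
Also $c_0/\ell=(\St,\check t_\ell\St)=\sum m_\zeta\zeta$, in the notation of Lemma \ref{dnumber}. Since $\ell\mid N$, we get $-\ell\le c_0<\ell$.

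If $\ell$ divided the dimension of every projective $D$-module, then $w/\ell$ would be integral. Then (\ref{ec}) would force $e\le2$. So some projective module has dimension prime to $\ell$, and every block in $\B$ is regular. Hence $\B$ is an orthonormal basis of a $\Gamma_\ell$-stable space $V_0$. The action is unitary, since $t_\ell$ and $\check t_\ell$ are symmetric and are inverted by complex conjugation. In particular $\sum_\B c(X)^2=\ell^2$.

Let $\Pi$ be the projection of $V_0$ onto the span of the members that are not $\ell$-singular. Let $x=\Pi x$ be real, and let $\bar x$ be its average over the diagonal subgroup of $\Gamma_\ell$. The operator $s_\ell^{-1}\Pi s_\ell$ is the average of the $\check t_\ell^{\,j}$. Using (\ref{bruhat}) for the terms with $\ell\nmid j$, we get
\begin{equation}\label{hecke}
\ell^2\|\Pi s_\ell x\|^2\le\ell\|x\|^2+(\ell-1)U(x,\bar x),
\end{equation}
with equality if and only if $t_\ell^{\,\ell}$ fixes $s_\ell x$.

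For $x=\St$ the right side of (\ref{hecke}) is $\ell+(\ell-1)c_0$. If $c_0\le0$, then (\ref{ec}) shows that each family contributes at least $\ell$ to the left side, which is impossible. So $0<c_0<\ell$. Thus $\ell\nmid ee'$, and $e$ and $e'$ divide $\ell-1$.

For $X,Y\in\B$, Proposition \ref{galois}(iv) gives
$$U(X,Y)=\pm m^{-1}\lambda_X\,\chi_X(s_{\ell'}^{-1}Y),$$
where the sign is that of $b_\St$ and $s_{\ell'}^{-1}Y$ is $\ell$-integral. Taking $Y=\St$ shows that $c(X)/\lambda_X\equiv c_0\pmod\fl$. So $c(X)\ne0$. As $|c(X)|<\ell$, $\lambda_X$ is an $\fl$-unit. It follows that all $U(X,Y)$ are algebraic integers in $\Q(\zeta_{N_\ell})$. For $\kappa\equiv1\pmod{N_{\ell'}}$ they satisfy
$$\sigma U(X,Y)=U(h_\kappa X,Y)=U(X,h_\kappa Y).$$

Consequently $y=U(Z'_1,Z_1)$ lies in the subfield of $\Q(\zeta_\ell)$ of degree $e_0=\gcd(e,e')$. Since $U(Z_1',v)=0$, its trace is $-c_1$, where $c_1=c(Z'_1)e_0/e$ is a positive integer. Note that $c_1/e_0=(\ell-c_0)/(ee')<1/4$. Write $y$ in the integral basis of Gauss periods, with coefficients $a_i$. Then $\sum a_i=c_1$ and
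$$\sum_\sigma|\sigma(y)+c_1/e_0|^2=\ell\Big(\sum a_i^2-c_1^2/e_0\Big)\ge\ell c_1(1-c_1/e_0),$$
where $\sigma$ runs over the $e_0$ embeddings of the subfield.

Now apply (\ref{hecke}) to $x=Z_1-e^{-1}\sum Z_j$, for which $\bar x=0$. The coordinates of $\ell s_\ell x$ at the $Z'_i$ are the numbers $\sigma(y)+c_1/e_0$, each repeated $e'/e_0$ times. Therefore
$$(e'/e_0)\,c_1(1-c_1/e_0)\le1-1/e .$$
This forces $e'=e_0$ and $c_1=1$. By symmetry $e=e'$. Hence $c(Z_j)=c(Z_j')=1$ and $c_0=\ell-e$, and equality holds throughout.

The equality has two consequences. The vector $\Pi s_\ell x$ is supported on the second family, and $s_\ell x$ vanishes at every $X$ for which $(\vartheta_X)_\ell$ has order $\ell^2$. So $U(X,Z_j)$ is independent of $j$ for such $X$, for $X\in\B'$, and for $X$ in the first family. From $U(X,v)=\ell(X,v)$ we obtain the value of $U(Z_i,Z_j)$, and we obtain $e\mid c(X)$ in the other two cases.

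A module $X$ with $(\vartheta_X)_\ell$ of order $\ell^2$ has at least $\ell(\ell-1)/2$ conjugates. Since $\sum c(X)^2=\ell^2$, there is no such module. So (\ref{hecke}) is an equality for $x=\St$:
$$(\ell-e)^2+2e+\sum_{\B'}c(X)^2=\ell+(\ell-1)(\ell-e).$$
This is (iii). \qed

\section{Central group-like elements}\label{s6}
We say that $H$ is {\em reducible} if $H$ or $H^*$ has a non-trivial central group-like element. The first two lemmas assume the hypothesis of Proposition \ref{local}.

\begin{lem}\label{full}
If $e=\ell-1$, then $H$ is reducible.
\end{lem}
\pf Put $\Lambda_0=b_\St\,s\epsilon_0=\sum_\B\lambda_XX$. By Lemma \ref{smt}, $T_\ell\epsilon_0=\epsilon_0$. So $\Lambda_0$ is an eigenvector of $\check t_\ell$.

If the eigenvalue is not 1, then $0=(v,\Lambda_0)=1+\sum_j\lambda(Z_j)$. The $\lambda(Z_j)$ all generate the same fractional ideal, so $1/\lambda(Z_1)$ is an algebraic integer. Its conjugates have absolute value at most 1, so Proposition \ref{family}(iv) applies.

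Suppose the eigenvalue is 1. Then $\phi=s_\ell^{-1}\Lambda_0$ is fixed by $t_\ell$. Since $\B'$ is empty, $\phi$ is a combination of $\St$, the $Z_j$ and the $Z'_j$. By Lemma \ref{smt},
$$\phi=b_\St\,s(\epsilon_0\,y)=\sum_\B\lambda_X\chi_X(y)X,\qquad y=s_\ell^{-1}\one .$$
The vector $y$ is $p$-integral for every $p\ne\ell$. By Proposition \ref{local}(i), the functional $U(Z'_1-\St,\,\cdot\,)$ vanishes on $\St$ and on the $Z'_j$. Hence
$$\lambda(Z'_1)-1=\ell^{-1}\sum_j(\phi,Z_j)\,U(Z'_1-\St,Z_j).$$
So $\lambda(Z'_1)-1$ is divisible by $\lambda(Z_j)$ at every prime not over $\ell$. The same holds with the two families exchanged. At the primes over $\ell$ all these $\lambda$ are units. Comparing valuations, we see that
$$\xi_j=\big(1-1/\lambda(Z_j)\big)\big(1-1/\lambda(Z'_1)\big)$$
is an algebraic integer. Its conjugates lie in $[0,4]$. By Kronecker's theorem, $\xi_j=2-\zeta-\zeta^{-1}$ for a root of unity $\zeta$.

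Suppose that $\xi_1\ne0$, so that no $\xi_j$ is zero. Normalize the $\fl$-adic valuation so that $\ell$ has value $\ell-1$. Both factors of $\xi_j$ have value at least 1, by Proposition \ref{family}(i) and (iii). So $\zeta$ has order $\ell$, and both factors have value exactly 1. Then $1-1/\lambda(Z_1)$ is a uniformizer, and the $\ell-1$ numbers $\xi_j$ are distinct. But $2-\zeta-\zeta^{-1}$ takes only $(\ell-1)/2$ values. Hence $\xi_1=0$, and Proposition \ref{family}(iv) applies. \qed

\begin{lem}\label{kernel}
Let $X\in\B'$. Then $|\lambda_X|\ge|c(X)|/e$. If $\lambda_X=-c(X)/e$, then $H$ is reducible.
\end{lem}
\pf For $j$ prime to $\ell$, put $y_j=[D]-t_\ell^{\,j}[D]$. This vector is supported on the $\ell$-singular simple modules. By (\ref{bruhat}) and Proposition \ref{galois}(iv), for every regular $Y\ne\St$,
\begin{equation}\label{yj}
\dim y_j=\frac{n^2e}{\ell},\qquad \chi_Y(y_j)=-\frac{n^2c(Y)}{\ell\lambda_Y}\,(\vartheta_Y)_\ell^{-1/j}.
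\end{equation}
The average $\bar y$ of the $y_j$ has a positive coefficient at every $\ell$-singular simple module. The inequality follows from $|\chi_X(\bar y)|\le\dim\bar y$.

Let $\lambda_X=-c(X)/e$. The modules $M$ with $\chi_X(M)=\dim M$ form a proper tensor subcategory $\K$, which contains all $\ell$-singular modules. Let $\K'$ be its centralizer. By \cite[Theorem 4.9]{Sh}, the Frobenius--Perron dimensions of $\K$ and $\K'$ have product $n^2$. So $\K'$ is not trivial.

Let $M\in\K'$, and let $B$ be a block meeting $M\otimes\St$. For $Z\in\K$, the element $\Phi(Z)$ acts on $M\otimes\St$ as it does on $\St$. So $\chi_B=\dim$ on $\K$. In particular $\chi_B(y_j)=\dim y_j$ is non-zero and independent of $j$. Hence $B$ is regular, and (\ref{yj}) gives $(\vartheta_B)_\ell=1$. The vector $\check T_{\ell'}y_1$ is also supported on $\ell$-singular modules. Evaluating $\chi_B$ and $\dim$ on it gives $(\vartheta_B)_{\ell'}=1$.

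Thus $\theta$ acts on $M\otimes\St$ as the scalar $\theta_\St$, and the double braiding of $M$ with $\St$ is $\theta_M^{-1}\otimes id$. The hexagon axioms now give $\theta_{M\otimes M'}=\theta_M\otimes\theta_{M'}$ on $\K'$. So $\K'$ is symmetric. Its dimension is odd, so by Deligne's theorem \cite{De} it is the category of representations of a finite group. Since $\K'\subset\K''=\K$, the order of this group divides $n$. A group of square-free order is solvable. Hence $D$ has a one-dimensional module of some prime order $q$, with trivial self-braiding.

This module is given by $\alpha_0\in G(H^*)$ and $g_0\in G(H)$ with $\alpha_0(g_0)=1$. Suppose both are non-trivial. Then $\{h\mid\alpha_0\rightharpoonup h=h\}$ is a left coideal of dimension $n/q$ that is stable under multiplication by $g_0$. The Nichols--Zoeller theorem gives $q^2\mid n$, which is false. So one of $\alpha_0$, $g_0$ is trivial. The commutation rule of $D$ then says that the other is central. \qed

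We now state the numerical conditions. Let $L$ be the power of 2 with $L<\ell\le2L$, and put $Q=\exp\sqrt{\log L}$. Let ${\mathcal N}(m,d)$ be the set of rational numbers $\prod_{p\mid m}p^{k_p}$, where $k_p$ is a multiple of $d/\gcd(d,p(p-1))$ and $|k_p|\le d\log(2Lm)$.

Call a pair $(d,r)$ {\em small} if $d\le\sqrt L/Q$ and one of the following holds: $dr$ is a positive integer at most $Q$, or $r$ is a positive integer with $dr^2\le\sqrt L/Q$. We say that $\ell$ is {\em generic for} $m$ if $L$ exceeds a large absolute constant and:
\begin{enumerate}
\item[(G1)] $\ell-1$ has no divisor in $(\sqrt L/Q^2,\,2\sqrt LQ]$;
\item[(G2)] $\ell$ generates a subgroup of index at most $Q$ in $(\Z/m^2)^\times$;
\item[(G3)] if $(d,r)$ is small, $\nu\in{\mathcal N}(m,d)$ and $\nu\equiv\pm r^d\pmod\ell$, then $\nu=r^d$.
\end{enumerate}
A prime that is generic for $m$ is generic for every divisor of $m$.

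\begin{thm}\label{criterion}
Let $H$ have square-free dimension $m\ell$ prime to $6$. If $\ell$ is generic for $m$, then $H$ or $H^*$ has a non-trivial central group-like element.
\end{thm}
\pf We first prove the following. If $X\in\B$ is regular with $d$ conjugates, $(d,r)$ is small and $\lambda_X\equiv\pm r\pmod\fl$, then
\begin{equation}\label{norm}
\prod_\sigma|\lambda_{\sigma X}|=r^d ,
\end{equation}
the product being over the $d$ conjugates. The field of $\chi_X$ lies in $\Q(\zeta_{n^2})$, so its ramification index at $p$ divides $\gcd(d,p(p-1))$. By Lemma \ref{dnumber}(ii) and $|b_{\sigma X}|\le n$, the product lies in ${\mathcal N}(m,d)$. All $\lambda_{\sigma X}$ are congruent modulo $\fl$. This is clear for $\sigma$ in the inertia group. For $\kappa\equiv1\pmod{N_\ell}$ it follows from Lemma \ref{dnumber}(i), because $h_\kappa\one$ is $\ell$-integral of dimension 1. Now (G3) gives (\ref{norm}).

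The degrees $e$ and $e'$ divide $\ell(\ell-1)$. By (G1), each is either at most $\sqrt L/Q^2$ or greater than $2\sqrt LQ$.

{\em Case (a): one of them, say $e$, is at most $\sqrt L/Q^2$.} By Proposition \ref{family}(i), $X_1$ has $d=eg_1$ conjugates, where $g_1$ is the degree of a subfield of $\Q(\zeta_{m^2})$ in which $\ell$ splits completely. By (G2), $g_1\le Q$. So $(d,1/e)$ is small. By Proposition \ref{family}(iii), (\ref{norm}) holds with $r=1/e$. Every factor on its left side is at least 1. Hence $|\lambda_{X_1}|=1$, and $H$ is reducible.

{\em Case (b): both exceed $2\sqrt LQ$.} Proposition \ref{local} applies. By Lemma \ref{full} we may assume that $e<\ell-1$. Then there is $X\in\B'$, and all of its $d$ conjugates lie in $\B'$. Put $r=|c(X)|/e$. By Proposition \ref{local}(iii), $r$ is an integer and $dr^2<(\ell-1)/e\le\sqrt L/Q$. So (\ref{norm}) holds. By Lemma \ref{kernel}, every factor on its left side is at least $r$, and so $|\lambda_X|=r$. Since $\lambda_X$ is real and congruent to $-c(X)/e$, it equals $-c(X)/e$. Thus $H$ is reducible by Lemma \ref{kernel}. \qed

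\section{Hopf algebras of square-free dimension}\label{s7}
A prime factor $\ell$ of a square-free integer $n$ is {\em exceptional} if it is not generic for the product of the smaller prime factors of $n$. An integer is {\em $M$-rough} if it has no prime factor up to $M$. For $3\le M\le\log x$, the number of $M$-rough $n\le x$ has order of magnitude $x/\log M$. All implied constants below are absolute.

\begin{lem}\label{count}
Let $3\le M\le\log x$. The number of square-free $n\le x$ with an exceptional prime factor greater than $M$ is $O(x(\log M)^{-1/25})$. The number of these that are $M$-rough is $O(x(\log M)^{-26/25})$.
\end{lem}
\pf Fix a large power $L$ of 2, and put $y=(\log L)^{1/8}$, so that $Q=e^{y^4}$. Let $\Omega$ count prime factors with multiplicity. For square-free $m$ put
$$\Delta(m)=\prod_{p<p'}\gcd\big(p(p-1),p'(p'-1)\big),$$
where $p,p'$ run over the prime factors of $m$. Call $m$ {\em typical} if it has no prime factor above $L/Q$, $\log m\le(\log L)^2$, and $\Omega(\varphi(m^2))+\log\Delta(m)\le y$. We claim that for typical $m$, at most $L(\log L)^{-3}$ primes $\ell\in(L,2L]$ violate (G2) or (G3).

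For (G2), put $Q_1=e^{y^2}$ and let $p\mid m$. The number $p-1$ has at most $2^y$ divisors. So $O(2^yL/Q_1)$ integers up to $2L$ generate a subgroup of index greater than $Q_1$ modulo $p$. If $p>Q_1$, at most $p+2L/p\le3L/Q_1$ of them satisfy $\ell^{p-1}\equiv1\pmod{p^2}$. Outside these sets, $\ell$ has index at most $Q_1^2$ modulo each $p^2$. Its index modulo $m^2$ is then at most $\Delta(m)Q_1^{2y}\le Q$.

For (G3), note that $\prod_p\gcd(d,p(p-1))\le\Delta(m)\gcd(d,\varphi(m^2))$. Hence
$$|{\mathcal N}(m,d)|\le e^{y^2}\gcd(d,\varphi(m^2)).$$
The numerator of a non-zero number $\nu\mp r^d$ has at most $d(\log L)^5$ prime factors. For every $D_0$,
$$\sum_{d\le D_0}d\gcd(d,\varphi(m^2))\le2^yD_0^2 .$$
Small pairs of the first kind have $d\le\sqrt L/Q$ and at most $Q$ values of $r$ for each $d$. Those of the second kind have $d\le\sqrt L/(Qr^2)$. So at most $e^{2y^2}L/Q$ primes violate (G3). This proves the claim.

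We now count the $n\le x$ with an exceptional prime factor $\ell\in(L,2L]$. Let $m$ be the product of the smaller prime factors. The number of $n\le x$ divisible by a given integer $q$ is at most $x/q$, and we use this bound in each of three cases.

First suppose that $\ell$ violates (G1). By Ford's theorems \cite[Theorems 1 and 6]{Fo}, if $1\le Y\le\sqrt X$ and $2Y\le Y^{1+\omega}\le\min(Y^2,X)$, then the number of primes $\ell\le X$ for which $\ell-1$ has a divisor in $(Y,Y^{1+\omega}]$ is $O(\omega^{0.086}X/\log X)$. Here $\omega=O((\log L)^{-1/2})$. So this case contributes $O(x(\log L)^{-26/25})$.

Next suppose that $m$ is not typical. We have
$$\sum_{L/Q<p\le2L}\frac1p\ll(\log L)^{-1/2},\qquad\sum_{p\le2L}\frac{\log p}{p}\ll\log L .$$
By the Brun--Titchmarsh inequality, the sum of $1/p$ over the primes $p\le2L$ with $q\mid p(p-1)$ is $O(q^{-1}\log\log L)$ for every prime power $q$. Hence
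$$\sum_{p\le2L}\frac{\Omega(p(p-1))}{p}+\sum_{p<p'\le2L}\frac{\log\gcd(p(p-1),p'(p'-1))}{pp'}\ll(\log\log L)^2 .$$
Since $\sum_{L<\ell\le2L}1/\ell\ll1/\log L$, Markov's inequality bounds this case by $O(x(\log\log L)^2(\log L)^{-9/8})$.

Finally suppose that $m$ is typical and $\ell$ violates (G2) or (G3). By the claim, this case contributes at most $x(\log L)^{-3}\prod_{p\le L}(1+1/p)\ll x(\log L)^{-2}$.

The total is $O(x(\log L)^{-26/25})$. Summing over the powers of two $L\ge M/2$ gives the first assertion.

For the second, the range $\log L>(\log x)^{1/3}$ contributes $O(x(\log x)^{-1/75})$, which is negligible. In the remaining range, every divisor $q$ used above is at most $\sqrt x$. The number of $M$-rough multiples of $q$ up to $x$ is then $O(x/(q\log M))$. So each estimate gains a factor $1/\log M$. \qed

If $z\in H$ is a central group-like element of prime order $q$, then $\overline H=H/(z-1)H$ is a Hopf algebra of dimension $n/q$. We call $H$ a {\em central extension} of $\overline H$. As an algebra, $\overline H$ is a direct factor of $H$ containing the trivial module. So $H$ is semisimple if $\overline H$ is. In characteristic 0, semisimplicity is also preserved by duality \cite{LR}.

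\begin{thm}\label{reduction}
Let $M\ge3$. For all square-free $n$ prime to $6$ outside a set of upper density $O((\log M)^{-1/25})$, every Hopf algebra of dimension $n$ is obtained by central extensions and duals from a Hopf algebra whose dimension has no prime factor greater than $M$. In particular, for almost all square-free $n$ prime to $6$, every Hopf algebra of dimension $n$ or its dual has a non-trivial central group-like element.
\end{thm}
\pf Suppose that $n$ has no exceptional prime factor greater than $M$. Then the same is true of its divisors. As long as the largest prime factor of the dimension exceeds $M$, Theorem \ref{criterion} shows that the Hopf algebra or its dual is a central extension. Induction and Lemma \ref{count} give the first assertion. The second follows by letting $M$ grow, since only finitely many square-free integers have all their prime factors below a given bound. \qed

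\begin{thm}\label{main}
Let $3\le M\le\log x$. For all but $O(x(\log M)^{-26/25})$ of the $M$-rough integers $n\le x$, every Hopf algebra of dimension $n$ over $k$ is semisimple, and is obtained from $k$ by central extensions and duals. In particular, the set of $n$ for which every Hopf algebra of dimension $n$ is semisimple has positive lower density.
\end{thm}
\pf At most $x/M$ of the $M$-rough $n\le x$ are not square-free. Discard these and the integers counted in Lemma \ref{count}. For the remaining $n$, the induction in the previous proof ends in dimension 1. For the last assertion, fix $M$ large enough that the discarded integers are fewer than half of the $M$-rough integers. \qed

Our last theorem counts the dimensions in which the conclusion of Zhu's theorem holds. Here $\gamma$ denotes Euler's constant.

\begin{thm}\label{cyclic}
The number of $n\le x$ such that every Hopf algebra of dimension $n$ over $k$ is isomorphic to $k[\Z_n]$ is
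$$(1+o(1))\,\frac{e^{-\gamma}x}{\log\log\log x}.$$
\end{thm}
\pf Call $n$ cyclic if every group of order $n$ is cyclic. The integers in the theorem are cyclic. Erd\H os \cite{Er} proved that the number of cyclic $n\le x$ has the stated asymptotic value, and that those with a prime factor up to $M=(\log\log x)^{1/2}$ are a negligible part of them. By Theorem \ref{main}, for all but $o(x/\log\log\log x)$ of the cyclic $n\le x$, every Hopf algebra $H$ of dimension $n$ is obtained from $k$ by central extensions and duals.

Divisors of cyclic numbers are cyclic. By induction and duality, we may therefore assume that $H$ is a central extension of $k[\Z_{n/q}]$. Then $H$ is a crossed product of a central subalgebra with a cyclic group, so it is commutative. Hence $H^*$ is the group algebra of a group of order $n$, and $H\cong k[\Z_n]$. \qed

\begin{thebibliography}{CKWZ}
\bibitem[And]{And} N. Andruskiewitsch, About finite dimensional Hopf algebras, Contemp. Math. 294 (2002), 1--57.
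\bibitem[BYZ]{BYZ} J. Bao, Z. Yu and Y. Zheng, On quasi-triangular Hopf algebras of square-free dimensions, arXiv:2611.25676.
\bibitem[Be]{Be} F. R. Beyl, The Schur multiplicator of $SL(2,\Z/m\Z)$ and the congruence subgroup property, Math. Z. 191 (1986), 23--42.
\bibitem[Br]{Br} R. Brauer, On groups whose order contains a prime number to the first power I, Amer. J. Math. 64 (1942), 401--420.
\bibitem[CKWZ]{CKWZ} L. Chang, Q. Kolt, Z. Wang and Q. Zhang, Modular data of non-semisimple modular categories, preprint (2024).
\bibitem[CW]{CW} M. Cohen and S. Westreich, Characters and a Verlinde-type formula for symmetric Hopf algebras, J. Algebra 320 (2008), 4300--4316.
\bibitem[CG]{CG} A. Coste and T. Gannon, Remarks on Galois symmetry in rational conformal field theories, Phys. Lett. B 323 (1994), 316--321.
\bibitem[De]{De} P. Deligne, Cat\'egories tensorielles, Mosc. Math. J. 2 (2002), 227--248.
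\bibitem[DLN]{DLN} C. Dong, X. Lin and S.-H. Ng, Congruence property in conformal field theory, Algebra Number Theory 9 (2015), 2121--2166.
\bibitem[Do]{Do} L. Dornhoff, Simple groups are scarce, Proc. Amer. Math. Soc. 19 (1968), 692--696.
\bibitem[Er]{Er} P. Erd\H os, Some asymptotic formulas in number theory, J. Indian Math. Soc. 12 (1948), 75--78.
\bibitem[EG02]{EG02} P. Etingof and S. Gelaki, On the quasi-exponent of finite-dimensional Hopf algebras, Math. Res. Lett. 9 (2002), 277--287.
\bibitem[EG04]{EG04} P. Etingof and S. Gelaki, On Hopf algebras of dimension $pq$, J. Algebra 277 (2004), 668--674.
\bibitem[Fo]{Fo} K. Ford, The distribution of integers with a divisor in a given interval, Ann. of Math. 168 (2008), 367--433.
\bibitem[GR]{GR} A. Gainutdinov and I. Runkel, Projective objects and the modified trace in factorisable finite tensor categories, Compos. Math. 156 (2020), 770--821.
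\bibitem[Ha]{Ha} K. Habiro, Bottom tangles and universal invariants, Algebr. Geom. Topol. 6 (2006), 1113--1214.
\bibitem[He]{He} M. Hennings, Invariants of links and 3-manifolds obtained from Hopf algebras, J. London Math. Soc. 54 (1996), 594--624.
\bibitem[KMN]{KMN} Y. Kashina, S. Montgomery and S.-H. Ng, On the trace of the antipode and higher indicators, Israel J. Math. 188 (2012), 57--89.
\bibitem[KSZ]{KSZ} Y. Kashina, Y. Sommerh\"auser and Y. Zhu, On higher Frobenius--Schur indicators, Mem. Amer. Math. Soc. 181 (2006).
\bibitem[KR]{KR} L. Kauffman and D. Radford, A necessary and sufficient condition for a finite-dimensional Drinfel'd double to be a ribbon Hopf algebra, J. Algebra 159 (1993), 98--114.
\bibitem[LR]{LR} R. Larson and D. Radford, Finite dimensional cosemisimple Hopf algebras in characteristic 0 are semisimple, J. Algebra 117 (1988), 267--289.
\bibitem[LM]{LM} V. Lyubashenko and S. Majid, Braided groups and quantum Fourier transform, J. Algebra 166 (1994), 506--528.
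\bibitem[Mas]{Mas} A. Masuoka, The $p^n$ theorem for semisimple Hopf algebras, Proc. Amer. Math. Soc. 124 (1996), 735--737.
\bibitem[Ng02]{Ng02} S.-H. Ng, Non-semisimple Hopf algebras of dimension $p^2$, J. Algebra 255 (2002), 182--197.
\bibitem[Ng05]{Ng05} S.-H. Ng, Hopf algebras of dimension $2p$, Proc. Amer. Math. Soc. 133 (2005), 2237--2242.
\bibitem[Ng08]{Ng08} S.-H. Ng, Hopf algebras of dimension $pq$, II, J. Algebra 319 (2008), 2772--2788.
\bibitem[NS]{NS} S.-H. Ng and P. Schauenburg, Congruence subgroups and generalized Frobenius--Schur indicators, Comm. Math. Phys. 300 (2010), 1--46.
\bibitem[Os]{Os} M. Osima, Notes on blocks of group characters, Math. J. Okayama Univ. 4 (1955), 175--188.
\bibitem[Rad]{Rad} D. Radford, Hopf Algebras, World Scientific, 2012.
\bibitem[Sch]{Sch} H.-J. Schneider, Some properties of factorizable Hopf algebras, Proc. Amer. Math. Soc. 129 (2001), 1891--1898.
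\bibitem[Sh]{Sh} K. Shimizu, Non-degeneracy conditions for braided finite tensor categories, Adv. Math. 355 (2019), 106778.
\bibitem[SZ]{SZ} Y. Sommerh\"auser and Y. Zhu, Hopf algebras and congruence subgroups, Mem. Amer. Math. Soc. 219 (2012).
\bibitem[Wo]{Wo} K. Wohlfahrt, An extension of F. Klein's level concept, Illinois J. Math. 8 (1964), 529--535.
\bibitem[ZLY]{ZLY} X. Zhen, G. Liu and J. Yu, Hopf algebras of dimension $pq$ are trivial, arXiv:2611.39864.
\bibitem[Zhu]{Zhu} Y. Zhu, Hopf algebras of prime dimension, Internat. Math. Res. Notices (1994), 53--59.
\end{thebibliography}
\end{document}
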